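\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{THM}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Quantization of noncommutative unfoldings]{Quantization of
noncommutative unfoldings in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All polynomials for which every quasiclassical datum of noncommutative
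unfolding can be quantized are determined. In four or more variables these are
exactly the Morse functions with distinct critical values. In three variables
the hypothesis of isolated singularity in a theorem of Hinich and Lemberg is
replaced with a necessary and sufficient condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. A nonconstant polynomial
$f\in A=k[x_1,\ldots,x_n]$ makes $A$ an algebra over $k[y]$, with $y$ acting as
$f$. A noncommutative unfolding of $f$ is a deformation of $A$ as an
associative $k[y]$-algebra. This notion is due to Hinich and Lemberg~\cite{HL}.
They call a deformation over $k[h]/(h^2)$ a \emph{quasiclassical datum} if it
extends to $k[h]/(h^3)$. To \emph{quantize} a datum means to extend it to
$k[[h]]$.

Without the $k[y]$-structure, such a datum is a Poisson bracket, and it can be
quantized by Kontsevich's theorem~\cite{Ko}. Using their formality theorem for
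smooth dg algebras, Hinich and Lemberg proved that all data of unfolding can be
quantized when $n=3$ and $f$ has isolated singularities. They doubted that this
holds in higher dimension, and left the question open. We answer it for every
polynomial, with no assumption on the singularities.

\begin{THM}\label{thm:main}
Let $f\in A$ be nonconstant. All quasiclassical data of noncommutative
unfolding of $f$ can be quantized if and only if one of the following holds.
\begin{itemize}
\item[1.] $n\leq 2$.
\item[2.] $n=3$, and whenever $\mu(f)=u^2v$ with $\mu\in k[y]$ and $u\in A$
irreducible, one has $(u,v)=A$.
\item[3.] $n\geq4$, the critical points of $f$ over $\bar k$ are nondegenerate,
and $f$ takes pairwise distinct values at them.
\end{itemize}
\end{THM}

For $k=\bar k$ the second condition says that any multiple component of a fiber
of $f$ is double and does not meet the other components of this fiber.

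For isolated singularities we prove more. Let $J$ be the ideal generated by the
partial derivatives of $f$. A quasiclassical datum is represented by a pair
$(p,S)$, where $p\in A$, taken modulo $J$, is the direction in which $f$ is
deformed, and $S$ is a Poisson bivector field with $[f,S]=0$. For a derivation
$\partial$ of the \emph{field} $k$, let $f^\partial$ be the result of applying
$\partial$ to the coefficients of $f$. Put
\begin{equation}\label{eq:K}
K_f=J+k[f]+\sum_{\partial\in\Der_\Q(k)}k[f]\,f^\partial .
\end{equation}

\begin{THM}\label{thm:isolated}
Let $n\geq 4$ and $\dim_kA/J<\infty$.
\begin{itemize}
\item[1.] If $p\in K_f$, any quasiclassical datum $(p,S)$ can be quantized.
\item[2.] There is a Poisson bivector field $S$ such that $(p,S)$ is a
quasiclassical datum for every $p\in A$, and for $p\notin K_f$ this datum does
not extend even to $k[h]/(h^4)$.
\end{itemize}
\end{THM}

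For instance, the direction $p=x_1$ is obstructed for
$f=x_1^3+x_2^2+x_3^2+x_4^2$ and a suitable $S$. The answer also depends on the
arithmetic of the coefficients. Let $k=\mathbb C$ and
$$f=x_1^3+x_2^3+x_3^3+x_4^3+\tau x_1x_2x_3,\qquad \tau^3\neq-27.$$
Then all data with $p=x_1x_2x_3$ can be quantized if and only if $\tau$ is
transcendental.

\subsection{}
The main work is the construction of $S$ in Section~\ref{sec:construction}. We
encode a computation of $f$, by additions and multiplications, in the
incidences of an arrangement of hypersurfaces. Then we find a Poisson structure
of rank two having these hypersurfaces as multiple components of fibers of a
rational Casimir function. The multiplicities force the hypersurfaces to
survive in a deformation of the Poisson structure, and the incidences survive
as well. So the computation itself is deformed. This leaves no way to deform
$f$ other than those listed in~(\ref{eq:K}). Both theorems are deduced in
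Section~\ref{sec:application}, where the case $n=3$ is treated directly.

The idea of computing with incidences is von Staudt's. It underlies Mn\"ev's
universality theorem and its use in deformation theory by Vakil, see
\cite{V,LV}. Subsections~\ref{ss:divisors} and~\ref{ss:incidences} are inspired
by the stability of Kupka singularities~\cite{Ku} and of foliations with a
meromorphic first integral~\cite{GL}. The polynomials $f^\partial$ are analogs
of the Kodaira--Spencer classes of a spread, see~\cite{Pe}. Related positive
results for isolated singularities in three variables are due to
Pichereau~\cite{Pi}, on formal deformations of Jacobian brackets, and to
Fraenkel~\cite{F}, on extending a bracket from a singular surface. The proofs
below do not depend on the works cited in this paragraph.

\section{Preliminaries}

We write $X=\Spec A$ and denote by $\Crit\subset X$ the zero set of $J$.

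\subsection{The Maurer--Cartan equation}\label{ss:MC}

By \cite[4.1--4.4]{HL}, noncommutative unfoldings of any nonconstant $f$ are
governed by a dg Lie algebra of polyvector fields. We need only the following
consequence, in which $[\ ,\ ]$ is the Schouten bracket.

First order deformations are given by pairs $(p,S)$, where $p\in A$ is taken
modulo $J$ and $S$ is a bivector field with $[f,S]=0$. Such a deformation
extends to $k[[h]]$ (resp., to $k[h]/(h^m)$) if and only if there are series
$$f_h=f-hp-h^2p_2-\ldots,\qquad S_h=S+hS_1+h^2S_2+\ldots$$
for which $[f_h,hS_h]$ and $[hS_h,hS_h]$ vanish (resp., vanish modulo $h^m$).
Any representative $p$ may be used here, since one can act by $\exp(h\zeta)$
for a vector field $\zeta$.

Thus $(p,S)$ is a quasiclassical datum if and only if for some $S_1$
\begin{equation}\label{eq:order2}
[f,S]=0,\qquad [S,S]=0,\qquad [f,S_1]=[p,S].
\end{equation}
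An extension to $k[h]/(h^4)$ satisfies in addition
\begin{equation}\label{eq:order3}
[S,S_1]=0,\qquad [f,S_2]=[p,S_1]+[p_2,S].
\end{equation}
If $S=[f,T]$ for a trivector field $T$ and $S$ is Poisson, then $(p,S)$ is a
quasiclassical datum for every $p$: take $S_1=-[p,T]$.

\subsection{The space $K_f$}

There is $f_0\in A$ with geometrically integral generic fiber such that
$f\in k[f_0]$, see~\cite{AP} (we assume $n\geq2$ here). If $\Crit$ has
codimension at least two, $k[f_0]=k[f]$ by the chain rule. For arbitrary $f$ we
define $K_f$ by~(\ref{eq:K}) with $k[f_0]$ in place of $k[f]$.

The function $f_0$ takes finitely many values on $\Crit$, so $J$ contains a
nonzero polynomial in $f_0$. The $f^\partial$ have bounded degree. Hence
$K_f/J$ is finite dimensional.

\begin{prp}\label{prp:easy}
A quasiclassical datum $(p,S)$ with $p\in K_f$ can be quantized.
\end{prp}
\begin{proof}
Write $p=\zeta(f)+\rho(f_0)+\sum\rho_j(f_0)f^{\partial_j}$, where $\zeta$ is a
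vector field. Consider $\sum\rho_j(y)\partial_j$ as a derivation of $k[y]$
killing $y$. Its exponential, followed by the substitution $y=f_0$, gives a
ring homomorphism $\theta:k\to k[f_0][[h]]$. Extend it to $A[[h]]$ by
$\theta(h)=h$ and $\theta(x_i)=x_i+h\zeta(x_i)$. This is the identity modulo
$h$, so it is a ring automorphism.

Let $\{\ ,\ \}$ be the bracket of $S$. Then
$\{a,b\}_h=\theta^{-1}\{\theta a,\theta b\}$ is a Poisson bracket deforming it.
It is $k[[h]]$-bilinear because $\theta(k)$ consists of Casimir functions of
$S$. It has the Casimir function $f_h=\theta^{-1}(f-h\rho(f_0))$, and
$f_h\equiv f-hp$ modulo $h^2$.
\end{proof}

\subsection{General hyperplane sections}\label{ss:lefschetz}

The word \emph{general} refers to a dense open subset of an affine space of
parameters. The subset may be defined over an extension of $k$. Since $k$ is
infinite, finitely many such conditions can always be met over $k$.

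We use Bertini's theorems \cite[6.3]{J}: a general hyperplane section of a
smooth subvariety of a projective space is smooth, and that of a geometrically
integral subvariety of dimension at least two is geometrically integral.

We also use the following form of the Lefschetz theorem. \emph{Let $Y$ be a
smooth variety of pure dimension three over a field of characteristic zero, and
let $\iota:Y\to\bA^N$ be quasi-finite. For a general hyperplane $H$ the
restriction $H^j_{\rm dR}(Y)\to H^j_{\rm dR}(\iota^{-1}H)$ is bijective for
$j=0,1$.} Over $\mathbb C$ this follows from \cite[Part II, 1.2]{GM} and the
comparison of de Rham and singular cohomology. The general case follows by base
change.

\section{A Poisson structure which remembers the polynomial}
\label{sec:construction}

\subsection{}
In this section $n\geq4$ and $I\subset A$ is a proper ideal of finite
codimension. Let $\Sigma\subset X$ be its zero set, and let $R$ be the
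semilocal ring of $X$ at $\Sigma$. We will prove the following.

\begin{prp}\label{prp:main}
Let $p\in A$ be nonconstant on every hypersurface which is an irreducible
component of $\Crit$ over $\bar k$. There is a trivector field $T$ such that
$S=[f,T]$ is Poisson, and the datum $(p,S)$ extends to $k[h]/(h^4)$ only if
$p\in K_f+I$. If $\Crit$ has codimension at least two, $T$ can be chosen
independently of $p$.
\end{prp}

We construct in turn a configuration of vectors, an arrangement of
hypersurfaces, and the bracket. Then we go back: a deformation of the bracket
deforms the arrangement, and this deforms the configuration.

\subsection{The configuration}\label{ss:configuration}

Let $\cU$ be the set of polynomials invertible modulo $I$. For any $\phi\in A$
one has $\phi+r\in\cU$ for all large integers $r$.

Let $\gamma_1,\ldots,\gamma_\ell$ be a transcendence basis over $\Q$ of the
field generated by the coefficients of $f$. Choose derivations $\partial_j$ of
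$k$ with $\partial_i\gamma_j=\delta_{ij}$. Put $\gamma_0=f+r$ for a large
integer $r$, and
$$F_\gamma(z)=\int_0^z t^2(t-1)^2(t-\gamma)^2dt .$$
The expressions
\begin{equation}\label{eq:units}
\gamma,\quad \gamma-1,\quad F_\gamma(1),\quad F_\gamma(\gamma),\quad
F_\gamma(\gamma)-F_\gamma(1)
\end{equation}
are nonzero elements of $\Q[\gamma]$, being positive at $\gamma=2$. So for
large $r$ they belong to $\cU$ for $\gamma=\gamma_0,\ldots,\gamma_\ell$, and so
do the $x_i+r$.

\begin{lem}\label{lem:labels}
There is a finite set $\cL\subset\cU$, containing all $\gamma_j$ and $x_i+r$,
with the following property. Let $\delta:\cL\to A/I$ satisfy each of the rules
$$\delta(\phi+\psi)=\delta\phi+\delta\psi,\qquad
\delta(\phi\psi)=\phi\,\delta\psi+\psi\,\delta\phi$$
whenever its three arguments are in $\cL$. Then
\begin{equation}\label{eq:chain}
\delta\gamma_0=\sum_{i=1}^n\frac{\partial f}{\partial x_i}\,\delta(x_i+r)+
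\sum_{j=1}^\ell f^{\partial_j}\,\delta\gamma_j .
\end{equation}
\end{lem}
\begin{proof}
Let $M$ be the $A$-module with generators $\delta\phi$, $\phi\in\cU$, whose
relations are the two rules for arguments in $\cU$. Then $\delta m=0$ for
positive integers $m$. So the formula $\delta\phi=\delta(\phi+m)$, $m\gg0$,
extends $\delta$ to an additive map $A\to M$. The second rule for
$(\phi+m)(\psi+m)$ shows that this map is a derivation over $\Q$. Hence
(\ref{eq:chain}) holds in $M$. It is therefore a consequence of finitely many
relations.
\end{proof}

We now build a directed graph with labelled edges. To a vertex $i$ we attach a
basis vector $e_i$ of a free $A$-module. To an edge $i\to j$ with label $\phi$
we attach the vector $e_i-\phi e_j$. Some edges are called \emph{plain}; they
have label $1$. Start with the disjoint union of the following blocks.
\begin{itemize}
\item For each $\phi\in\cL$, a \emph{reference block}: two vertices and one
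edge labelled $\phi$.
\item For each triple $\phi,\psi,\phi\psi\in\cL$, a \emph{product block}:
vertices $1,2,3$ and edges $1\to2$, $2\to3$, $1\to3$ labelled
$\phi,\psi,\phi\psi$.
\item For each triple $\phi,\psi,\phi+\psi\in\cL$, a \emph{sum block}: vertices
$1,2,3,4$, edges $1\to4$, $2\to4$, $3\to4$ labelled $\phi,\psi,\phi+\psi$, and
plain edges $3\to1$, $3\to2$. We attach to it two extra vectors
\begin{equation}\label{eq:extra}
e_3-e_1-e_2,\qquad e_1+e_2-(\phi+\psi)e_4 .
\end{equation}
\item For each $j=0,\ldots,\ell$, a \emph{marked block}: vertices $1,2$ and two
edges $1\to2$, one plain and one labelled $\gamma_j$. The vectors $e_1$, $e_2$,
$e_1-e_2$, $e_1-\gamma_je_2$ are called \emph{marked}.
\end{itemize}
Next, let $i\to j$ be a non-plain edge of a product, sum or marked block, with
label $\phi$, and let $i''\to j''$ be the reference edge for $\phi$. For each
such $i\to j$ add two new vertices $i',j'$ and the edges
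\begin{equation}\label{eq:copy}
\begin{array}{ll}
i'\to i,\quad j\to j',\quad i''\to i',\quad j'\to j''&\text{(plain)},\\
i'\to j,\quad i'\to j',\quad i''\to j'&\text{(labelled $\phi$)}.
\end{array}
\end{equation}
Finally add a vertex $0$ and a plain edge $i\to0$ for every other vertex $i$.

Let $\cV$ be the set of all vectors attached to the vertices and the edges,
together with the extra vectors. A \emph{plane} will mean a two-dimensional
space over $k(X)$ spanned by elements of $\cV$; we identify it with the set of
elements of $\cV$ lying in it. A plane is \emph{marked} if it is spanned by the
vectors of a marked block.

\begin{lem}\label{lem:planes}
Any two elements of $\cV$ are linearly independent at every point of $\Sigma$.
A marked plane has four elements. Any other plane has two or three, and if it
has three, at most one of them is marked.
\end{lem}
\begin{proof}
The nonzero coordinates of our vectors are in $\cU$. Two vectors have different
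supports, unless they are the two edges of a marked block, in which case we use
$\gamma_j-1\in\cU$. This gives the first two claims.

Take four vectors in a plane, and let $s$ be the size of the union of their
supports. Each of these $s$ coordinates vanishes on at most one of the four. So
the sizes of the supports add up to at least $3s$. Only the vectors
(\ref{eq:extra}) have support of size more than two. This excludes $s\geq4$.
For $s=3$ we would have one extra vector and three edges forming a triangle on
its support. But the vertices $1,2$ of a sum block are not joined. So $s=2$,
and the plane is marked.

Finally, a third vector in the span of marked vectors from two different blocks
would have support meeting both blocks. There is no such vector.
\end{proof}

\subsection{The arrangement}

Assign to each $v\in\cV$ a multiplicity $m_v$ and a value $c_v\in k(f)$. If $v$
is not marked, put $m_v=5$ and let $c_v$ be a general rational number. To the
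marked vectors $e_1$, $e_1-e_2$, $e_1-\gamma e_2$, $e_2$ of a block assign the
multiplicities $3,3,3,7$. Their values are the images of
$0,F_\gamma(1),F_\gamma(\gamma),\infty$ under a general element of
$\mathrm{GL}_2(\Q)$, chosen separately for each block.

By (\ref{eq:units}) and Lemma~\ref{lem:planes}, there is a principal affine
neighborhood $X'$ of $\Sigma$ on which the labels, the denominators of the
$c_v$ and the differences $c_v-c_{v'}$ are invertible, and any two elements of
$\cV$ are pointwise independent. Three vectors of a plane then satisfy
$v''=\alpha v+\beta v'$ with $\alpha,\beta$ invertible on $X'$.

Let $V_0$ be a finite dimensional space generating $I$ and put
$V=V_0+\sum x_iV_0$. The linear system $V$ embeds $X\setminus\Sigma$ into a
projective space. In particular, $V$ realizes any $1$-jet at a point outside
$\Sigma$. Choose general elements $g_1,\ldots,g_{n-4}\in V$ and general
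$a_i\in V$, one for each vertex. Put
$$\Phi=(f_0,g_1,\ldots,g_{n-4}):X'\to\bA^{n-3},\qquad u_v=\sum_i v_ia_i,$$
and let $D_v\subset X'$ be the divisor of $u_v$. For a plane $\Pi$ put
$Z_\Pi=D_v\cap D_{v'}$, where $v\neq v'$ are any two elements of $\Pi$. All
these subschemes contain $\Sigma$. Over $\bar k$ they have the following
properties.
\begin{itemize}
\item[(G1)] Any four of the $a_i$ form a regular sequence at the points of
$\Sigma$.
\item[(G2)] $D_v$ and $Z_\Pi$ are integral, of codimension $1$ and $2$, and
smooth outside $\Sigma$. In particular, $D_v$ is normal. $Z_\Pi$ lies neither
in $\Crit$ nor in $D_{v''}$ for $v''\notin\Pi$.
\item[(G3)] The generic fiber of $\Phi|_{Z_\Pi}$ is a geometrically integral
curve. The fibers of $\Phi|_{D_v}$ and $\Phi|_{Z_\Pi}$ over the points of
$\Phi(\Sigma)$ have pure dimension $2$ and $1$.
\end{itemize}
The components of the fibers of $\Phi|_{D_v}$ over $\Phi(\Sigma)$ will be
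called the \emph{special surfaces} of $D_v$.
\begin{itemize}
\item[(G4)] At a general point $x$ of a special surface, $X$ has formal
coordinates $u_v,s,g_1,\ldots,g_{n-4},t',t$ such that $f_0-f_0(x)$ is a power
of $s$, the function $t$ is a polynomial, and $t=p-p(x)$ if $x\in\Crit$.
\end{itemize}

Let us justify this. Every plane has a basis $v,v'$ such that some $a_i$ occurs
in $u_{v'}$ and not in $u_v$. So outside $\Sigma$ the varieties
$D_v\supset Z_\Pi$ are obtained from $X'$ by successive general hyperplane
sections, in suitable projective embeddings. The same holds inside the fibers
of $f_0$, where we cut further by the $g_j$. Bertini's theorems now give (G1),
(G2) and (G3), except for the claim on $D_{v''}$. This claim holds because at a
general point $u_v,u_{v'},u_{v''}$ are independent linear functions of the
parameters $a_i$.

For (G4), let $H$ be a component of a fiber of $f_0$ over $f_0(\Sigma)$, with
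the reduced structure. Along a dense open part of $H$, the function $f_0$ is
formally a constant plus a power of a coordinate $s$. The triples $(x,a,g)$
with $x\in (H\cap X')\setminus\Sigma$ and $u_v(x)=g(x)=0$ form an irreducible
variety. The independence of $du_v,dg_1,\ldots,dg_{n-4}$ on $T_xH$, together
with $dp$ if $H\subset\Crit$, is a nonempty open condition on this variety. So
for general $a,g$ it holds at the general points of the special surfaces. This
is the only place where $p$ enters the construction.

\subsection{The bracket}

We look for a rational function $P/Q$ taking the value $c_v$ on $D_v$ with
multiplicity $m_v$. We first do this for the vectors of one plane.

\begin{lem}\label{lem:models}
For each plane $\Pi$ there are $P_\Pi,Q_\Pi\in\cO(X')$ with the following
property. For $v\in\Pi$ one has $P_\Pi-c_vQ_\Pi=u_v^{m_v}W_{\Pi,v}$ with
$W_{\Pi,v}$ regular, and the orders $\mu,\nu$ along $Z_\Pi$ of the restrictions
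of $W_{\Pi,v}$ and $Q_\Pi$ to $D_v$ satisfy
\begin{equation}\label{eq:orders}
\mu<\nu\leq8,\qquad \mu+\nu=1+\sum_{v'\in\Pi,\ v'\neq v}(m_{v'}-1).
\end{equation}
\end{lem}
\begin{proof}
If $\Pi=\{v,v'\}$, define $P_\Pi,Q_\Pi$ by the conditions
$W_{\Pi,v}=W_{\Pi,v'}=1$. Then $\mu=0$ and $\nu=m_{v'}$.

If $\Pi$ is marked, apply the chosen element of $\mathrm{GL}_2(\Q)$ to the pair
$(a_2^7F_\gamma(a_1/a_2),\,a_2^7)$. Then $\mu=7-m_v$ and $\nu=7$.

Let $\Pi$ have three elements, numbered $1,2,3$. At least two of the
multiplicities are equal to $5$. So $d=(m_1+m_2+m_3-1)/2$ is $6$, $7$ or $8$,
and $m_i\leq d<m_i+m_j$ for $i\neq j$. Let $l_1,l_2,l_3$ be pairwise
independent binary linear forms over $\Q$ with sum zero. The triples of forms
$(M_1,M_2,M_3)$ of degree $d$ with $l_i^{m_i}\mid M_i$ form a space of
dimension $d+2$. So there is a nonzero triple with $M_1+M_2+M_3=0$. Since
$d<m_i+m_j$, the $M_i$ span a two-dimensional space. The Jacobian of any two of
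them is therefore nonzero. It has degree $2d-2=\sum(m_i-1)$ and is divisible by
$\prod l_i^{m_i-1}$, so it is proportional to this product. It follows that
$l_i^{m_i+1}\nmid M_i$, and $l_i\nmid M_j$ for $j\ne i$.

Substitute for $l_1,l_2,l_3$ multiples of $u_1,u_2,u_3$ by units, with sum
zero. The equation $(c_2-c_3)(P_\Pi-c_1Q_\Pi)=M_1$ and its two cyclic
permutations add up to $0=0$, so they have a common solution. For this solution
$\mu=d-m_v$ and $\nu=d$.
\end{proof}

Put $U_\Pi=\prod_{v\notin\Pi}u_v$ and $U_v=\prod_{v'\neq v}u_{v'}$. Choose a
general $\lambda\in k$, then a general polynomial $C$ of degree at most one,
and put
$$(P,Q)=\sum_\Pi U_\Pi^9\,(P_\Pi,Q_\Pi)+\lambda\sum_vU_v^9\,(c_v,1)+
\Big(C\prod_vu_v^{m_v},\,0\Big).$$
Then $P-c_vQ=u_v^{m_v}W_v$ with $W_v$ regular, and on $D_v$ one has
\begin{equation}\label{eq:restriction}
Q=\sum_{\Pi\ni v}U_\Pi^9Q_\Pi+\lambda U_v^9,\qquad
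W_v=\sum_{\Pi\ni v}U_\Pi^9W_{\Pi,v}+C\prod_{v'\neq v}u_{v'}^{m_{v'}} .
\end{equation}
Fix $v$, drop it from the notation $D,u,m,U,W$, and put
$$w=W/Q,\qquad \eta=QW\Big/\prod_{v'\neq v}u_{v'}^{m_{v'}-1}.$$
Let $Y$ be the generic fiber of $\Phi$ on $D\setminus\{QU=0\}$. This is a
smooth affine surface over $k(\Phi)=k(f_0,g_1,\ldots,g_{n-4})$. Define
$\widehat Y\subset Y\times\Gm$ by the equation $z^m=w$. Its de Rham complex is
graded by the \emph{weight}, that is, by the degree in $z$ modulo $m$.

\begin{lem}\label{lem:general}
\begin{itemize}
\item[1.] For any prime divisor $E$ of $D$ one has $\ord_E\eta\in\{0,1\}$ and
$\ord_Ew\leq1$. If $E=Z_\Pi$, then $\ord_E\eta=1$ and $\ord_Ew<0$.
\item[2.] Every special surface of $D$ has a point as in {\rm(G4)} at which
$QU\neq0$ and one can take $t'=w$.
\item[3.] $H^0_{\rm dR}(\widehat Y/k(\Phi))$ and
$H^1_{\rm dR}(\widehat Y/k(\Phi))$ have weight zero.
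\end{itemize}
\end{lem}
\begin{proof}
1. Along $Z_\Pi$, the terms of (\ref{eq:restriction}) indexed by $\Pi$ have
strictly smaller order than the other terms, by (G2) and (\ref{eq:orders}). So
for $E=Z_\Pi$ the claim follows from (\ref{eq:orders}). On $D\setminus\{U=0\}$
the coefficients of $\lambda$ and $C$ in (\ref{eq:restriction}) are invertible.
By generic smoothness, $Q$ and $W$ have reduced divisors there, with no common
component.

2. By (G3), $U$ does not vanish identically on a special surface. Neither does
$Q$, as $\lambda$ is general. At a point where $QU\neq0$ we can prescribe the
$1$-jet of $w$ by choosing $C$. So for some $C$ there is a point as in (G4) at
which $w=0$ and $dw\wedge dt\neq0$ on the surface. The existence of such a
transversal zero is an open condition on $C$.

3. Write the second formula of (\ref{eq:restriction}) as $W=W'+CU'$. The map
$$\iota:Y\times\Gm\to\bA^{n+1},\qquad (x,z)\mapsto\big(x,\,(z^mQ-W')/U'\big)$$
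is quasi-finite and independent of $C$. The surface $\widehat Y$ is the
preimage of the general hyperplane $x_{n+1}=C(x)$. The cohomology of
$Y\times\Gm$ has weight zero, so the claim follows from~\ref{ss:lefschetz}.
\end{proof}

Consider the rational form $\omega=(Q\,dP-P\,dQ)/\prod_v u_v^{m_v-1}$. For each
$v$, substituting $P=c_vQ+u^mW$, we get
\begin{equation}\label{eq:omega}
\omega-\frac{Q^2\,dc_v}{\prod_{v'}u_{v'}^{m_{v'}-1}}
=\frac{mQW\,du+u(Q\,dW-W\,dQ)}{\prod_{v'\neq v}u_{v'}^{m_{v'}-1}}
=\eta\Big(m\,du+u\frac{dw}{w}\Big).
\end{equation}

\begin{lem}
There is $\kappa\in k(X)$ such that $\omega-\kappa\,df$ is regular on $X'$.
\end{lem}
\begin{proof}
Since $c_v\in k(f)$, formula (\ref{eq:omega}) provides such a $\kappa$ near any
point lying on at most one $D_v$. In particular, $df\wedge\omega$ is regular in
codimension one, hence on $X'$. Near a point outside $\Crit$ we can therefore
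take $\kappa=\omega(\zeta)$, where $\zeta$ is a vector field with $\zeta(f)=1$.
These local solutions have poles only along the $D_v$, which are not contained
in $\Crit$. So their differences are regular. They form a $1$-cocycle of $\cO$
on the complement of $\Crit\cap\bigcup Z_\Pi$. By (G2) the removed set has
codimension at least three in the smooth affine variety $X'$. Hence the cocycle
is a coboundary, and the resulting regular form extends to $X'$.
\end{proof}

Choose $\chi\in A$, invertible on $X'$, such that
$\omega'=\chi(\omega-\kappa\,df)$ is polynomial. Write
$dg=dg_1\wedge\ldots\wedge dg_{n-4}$, $dx=dx_1\wedge\ldots\wedge dx_n$, and
define $S$ by
$$\{a,b\}=\frac{da\wedge db\wedge df\wedge dg\wedge\omega'}{dx}.$$
Then $S=[f,T]$, where $T$ is, up to sign, the trivector field dual to
$dg\wedge\omega'$. The bracket is a multiple, by a rational function, of the
Jacobian bracket of the $n-2$ functions $f,g_1,\ldots,g_{n-4},P/Q$. So it is
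Poisson, and these functions are Casimirs.

Denote by $\{a,b\}_D$ the restriction to $D$ of
$\chi\,da\wedge db\wedge df\wedge dg\wedge du/dx$. It depends only on $a|_D$
and $b|_D$. By (\ref{eq:omega}), $\{u,a\}=u\,\xi(a)$ for a regular vector field
$\xi=\xi_v$ on $X'$, and on $D$
\begin{equation}\label{eq:onD}
\{a,b\}=m\eta\{a,b\}_D,\qquad \xi(a)=-\eta\{w,a\}_D/w .
\end{equation}
If $E\subset D$ is a prime divisor dominating $\bA^{n-3}$, then
$df\wedge dg\neq0$ on $E$. So for a uniformizer $\pi$ along $E$ there is
$a\in A$ with
\begin{equation}\label{eq:transversal}
\ord_E\{\pi,a\}_D=0 .
\end{equation}
In view of Lemma~\ref{lem:general}(1), this shows that for $v\in\Pi$
\begin{equation}\label{eq:kupka}
S|_{Z_\Pi}=0,\qquad \xi_v|_{Z_\Pi}\neq0 .
\end{equation}

\subsection{The hypersurfaces deform}\label{ss:divisors}

From now on assume that $(p,S)$ extends to $k[h]/(h^4)$. Let $\{\ ,\ \}_1$ be
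the bracket given by $S_1$. By (\ref{eq:order2}) and (\ref{eq:order3}),
$\{\ ,\ \}+\eps\{\ ,\ \}_1$ is a Poisson bracket on
$\wt R=R[\eps]/(\eps^2)$, with the Casimir function $f-\eps p$. The
coefficients of $S$ lie in $J$, so (\ref{eq:order3}) also gives
\begin{equation}\label{eq:inJ}
\{a,p\}_1\in J\quad\text{for all }a\in A.
\end{equation}

\begin{prp}\label{prp:divisors}
For each $v\in\cV$ there is $\sigma_v\in R$ such that
$\wt u_v=u_v+\eps\sigma_v$ generates a Poisson ideal of $\wt R$.
\end{prp}
\begin{proof}
We need a function $\sigma$ on $D$, regular at $\Sigma$, such that
\begin{equation}\label{eq:sigma}
\{\sigma,a\}-\sigma\xi(a)=-\{u,a\}_1\quad\text{on $D$, for all }a\in A.
\end{equation}
By (\ref{eq:onD}), the left-hand side is
\begin{equation}\label{eq:lhs}
\eta\,\big(m\{\sigma,a\}_D+\sigma\{w,a\}_D/w\big).
\end{equation}

\emph{A rational solution.} Consider the \'etale cover $z^m=w$ of
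$X'\setminus\{QW=0\}$. There $(zu)^m=P/Q-c_v$, so $zu$ is a Casimir of $S$.
Since $[S,S_1]=0$, the vector field $\Xi=\{zu,\,\cdot\,\}_1$ preserves $S$. It
kills $zu$, so it restricts to the divisor $u=0$, where it equals
$z\{u,\,\cdot\,\}_1$. We get a derivation $\Xi$ of weight one of the Poisson
algebra $\cO(\widehat Y)$.

By (\ref{eq:onD}) the bracket on $\widehat Y$ is symplectic over $k(\Phi)$, so
its Casimirs form $H^0_{\rm dR}$. The functions $\Xi(f_0)$ and $\Xi(g_j)$ are
Casimirs of weight one, and vanish by Lemma~\ref{lem:general}(3). Thus $\Xi$ is
a symplectic vector field over $k(\Phi)$. By the same lemma it has a
Hamiltonian of weight one. We write it as $-z\sigma$ with $\sigma\in\cO(Y)$.
Since $\{z,a\}=-z\xi(a)$, the equality $\Xi(a)=-\{z\sigma,a\}$ is exactly
(\ref{eq:sigma}).

\emph{Dominant poles.} Suppose $\sigma$ has a pole of order $j>0$ along a prime
divisor $E$ dominating $\bA^{n-3}$. Choose $a$ as in (\ref{eq:transversal}).
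The leading term of (\ref{eq:lhs}) is
$$(\ord_Ew-mj)\,\eta\sigma\{\pi,a\}_D/\pi .$$
By Lemma~\ref{lem:general}(1) it has a pole, which contradicts
(\ref{eq:sigma}). As $D$ is normal, it follows that $\rho\sigma$ is regular on
$D$ for some nonzero $\rho\in k[f_0,g_1,\ldots,g_{n-4}]$.

\emph{The remaining poles.} We may work over $\bar k$. Suppose a polar divisor
$E$ of $\sigma$ meets $\Sigma$. Since $\dim E=n-2$ and $\dim\Phi(E)\leq n-4$,
the divisor $E$ contains a special surface. It suffices to show that $\sigma$
is regular at the point $x$ of this surface given by
Lemma~\ref{lem:general}(2).

The completed local ring of $D$ at $x$ is $\widehat\cO=\bar k[[s,g,w,t]]$. Up
to units, $\eta=w$ and $df=s^l ds$, where $l>0$ exactly when $x\in\Crit$.
Equation (\ref{eq:sigma}) for $a=t$ says that
$s^l(mw\partial_w+1)\sigma$ is a unit times $\{u,t\}_1$. If $l>0$, then
$t=p-p(x)$, and $\{u,t\}_1$ is divisible by $s^l$ by (\ref{eq:inJ}). So in all
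cases $(mw\partial_w+1)\sigma\in\widehat\cO$. The operator $mw\partial_w+1$ is
a bijection of $\widehat\cO$ commuting with multiplication by
$\rho\in\bar k[[s,g]]$. Hence it is also a bijection of $\widehat\cO[1/\rho]$,
and $\sigma\in\widehat\cO$.
\end{proof}

\subsection{The incidences deform}\label{ss:incidences}

\begin{lem}\label{lem:incidence}
Let $v''=\alpha v+\beta v'$ be a relation between three elements of a plane
$\Pi$. Then $\wt u_{v''}=\wt\alpha\,\wt u_v+\wt\beta\,\wt u_{v'}$ for some
liftings $\wt\alpha,\wt\beta\in\wt R$ of $\alpha,\beta$.
\end{lem}
\begin{proof}
Write $u,u',u''$ for the three functions, and similarly for $\xi$ and $\sigma$.
The bracket of $u''=\alpha u+\beta u'$ with $a$ gives
$$u\big(\alpha\xi(a)+\{\alpha,a\}-\alpha\xi''(a)\big)+
u'\big(\beta\xi'(a)+\{\beta,a\}-\beta\xi''(a)\big)=0 .$$
Since $u,u'$ is a regular sequence and $S$ vanishes on $Z_\Pi$, we get
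$\xi=\xi'=\xi''$ on $Z_\Pi$. On $Z_\Pi$, equation (\ref{eq:sigma}) reads
$\sigma\xi(a)=\{u,a\}_1$, and also
$\{u'',a\}_1=\alpha\{u,a\}_1+\beta\{u',a\}_1$. Therefore
$(\sigma''-\alpha\sigma-\beta\sigma')\xi=0$ on $Z_\Pi$. By (\ref{eq:kupka}) and
(G2), $\sigma''-\alpha\sigma-\beta\sigma'\in(u,u')$. This is the claim.
\end{proof}

Put $\wt a_i=\wt u_{e_i}$. We are free to multiply each $\wt u_v$ by an element
of $1+\eps R$. By the lemma, we can assume that the function attached to an
edge $i\to j$ with label $\phi$ is
$$\wt a_i-\wt\phi\,\wt a_j,\qquad \wt\phi=\phi+\eps\phi',\quad\phi'\in R.$$
A priori $\phi'$ depends on the edge, and not only on its label. Rescaling the
$\wt a_i$ first, we can also assume that $\phi'=0$ for the edges $i\to0$.

\begin{lem}\label{lem:delta}
For a plain edge, $\phi'\in IR$. For any other edge, the class $\delta\phi$ of
$\phi'$ in $R/IR=A/I$ depends only on the label $\phi$. The map
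$\delta:\cL\to A/I$ satisfies the rules of Lemma~\ref{lem:labels}.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:incidence}, $\wt u_v=\sum\wt v_i\wt a_i$ for a lifting
$\wt v$ of $v$ with the same support. For an edge we take
$\wt v=e_i-\wt\phi e_j$; for the extra vectors we use the relations displayed
below. Consider a relation $v''=\alpha v+\beta v'$ involving at most four
vertices. Then $\wt v''-\wt\alpha\wt v-\wt\beta\wt v'$ is $\eps$ times a syzygy
of at most four of the $a_i$. By (G1) it vanishes modulo $I$. In the rest of
the proof we work modulo $I$.

For a triangle $i\to j$, $j\to l$, $i\to l$ with labels $\phi,\psi,\phi\psi$,
this says that the lifted label of $i\to l$ is the product of the other two.
Taking $l=0$, we get the claim on plain edges. The four triangles
$$i'\to i\to j,\quad i'\to j\to j',\quad i''\to i'\to j',\quad
i''\to j'\to j''$$
of (\ref{eq:copy}) then show that any non-plain edge has the same lifted label
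as its reference edge. The product blocks give the Leibniz rule.

Consider a sum block, and let $v,v'$ be the vectors (\ref{eq:extra}). They
satisfy
\begin{gather*}
v=(e_3-e_1)-e_2=(e_3-e_2)-e_1,\\
v'=(e_1-\phi e_4)+(e_2-\psi e_4),\qquad v=(e_3-(\phi+\psi)e_4)-v'.
\end{gather*}
By the first line, $\wt v$ is a unit times $v$. By the second, $v$ is then a
linear combination of $e_1-\wt\phi e_4$, $e_2-\wt\psi e_4$ and
$e_3-\wt{(\phi+\psi)}e_4$. The coefficients must be $-1,-1,1$. So
$\wt{(\phi+\psi)}=\wt\phi+\wt\psi$.
\end{proof}

\begin{lem}\label{lem:marked}
The elements $\delta\gamma_0+p$ and $\delta\gamma_1,\ldots,\delta\gamma_\ell$
belong to the image of $k[f_0]$ in $A/I$.
\end{lem}
\begin{proof}
Consider the marked block of $\gamma_j$, and let $Z=\{a_1=a_2=0\}\subset X'$.
The deformed bracket with $\wt a_2$ has the form $\wt a_2\wt\xi$, where
$\wt\xi$ is a $k[\eps]$-linear derivation of $\wt R$ lifting $\xi=\xi_{e_2}$.
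It kills $\wt a_2$ and $f-\eps p$. If $\wt u$ is one of the other three
functions of the block, then $\wt a_2\wt\xi(\wt u)\in(\wt u)$. Hence
$\wt\xi(\wt u)\in(\wt u)$, as $\wt u,\wt a_2$ is a regular sequence.

Write $\wt\xi(\wt a_1)=b\,\wt a_1$. For either edge of the block we have
$$b\,\wt a_1-\wt\xi(\wt\phi)\,\wt a_2=b'(\wt a_1-\wt\phi\,\wt a_2)$$
with some $b'$. So $\wt\xi(\wt\phi)\equiv b\,\wt\phi$ modulo
$(\wt a_1,\wt a_2)$. Therefore, modulo this ideal, $\wt\xi$ kills the ratio of
the two lifted labels. The ratio has the form $\gamma_j+\eps\gamma'$, where
$\gamma'$ represents $\delta\gamma_j$ by Lemma~\ref{lem:delta}. Put
$\rho=\gamma'$ if $j>0$, and $\rho=\gamma'+p$ if $j=0$. Subtracting from the
ratio the constant $\gamma_j$, respectively the function $f-\eps p+r$, we get
$\eps\xi(\rho)\in(\wt a_1,\wt a_2)$. The quotient by this ideal is flat over
$k[\eps]/(\eps^2)$, so $\xi(\rho)=0$ on $Z$.

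The field $\xi$ is tangent to $Z$, is nonzero on it by (\ref{eq:kupka}), and
kills $k(\Phi)$. By (G3), the field $k(Z)$ has transcendence degree one over
$k(\Phi)$, and $k(\Phi)$ is algebraically closed in it. Hence
$\rho|_Z\in k(\Phi)$. The map $\Phi|_Z$ is flat at $\Sigma$, because $Z$ is
Cohen--Macaulay and the fibers there are curves. Since $\rho$ is regular at
$\Sigma$, it follows that $\rho|_Z$, as a rational function on $\bA^{n-3}$, is
regular at $\Phi(\Sigma)$. Now $a_1$, $a_2$ and all $g_i$ lie in $I$. So in
$A/I$ the element $\rho$ is a ratio of two elements of the image of $k[f_0]$,
with invertible denominator. This image is a finite dimensional subalgebra, so
it contains the ratio.
\end{proof}

By Lemma~\ref{lem:delta}, formula (\ref{eq:chain}) holds for $\delta$. Together
with Lemma~\ref{lem:marked} it gives
$$p\in J+k[f_0]+\sum_jk[f_0]f^{\partial_j}+I\subset K_f+I.$$
Proposition~\ref{prp:main} is proven.

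\section{Application: quantization of quasiclassical data}
\label{sec:application}

\subsection{Four or more variables}

The first part of Theorem~\ref{thm:isolated} is Proposition~\ref{prp:easy}. The
second part is Proposition~\ref{prp:main} for $I=J$; if $J=A$, take $S=0$. For
finite $\Crit$ and $n\geq4$, Theorem~\ref{thm:main} now follows from the next
lemma.

\begin{lem}
Let $\Crit$ be finite. Then $K_f=A$ if and only if the critical points of $f$
over $\bar k$ are nondegenerate and have distinct critical values.
\end{lem}
\begin{proof}
Under the latter condition, $\bar k\otimes A/J$ is the algebra of functions on
a finite set whose points are separated by $f$. So $A=J+k[f]$.

Conversely, let $b\in\bar k^n$ be a critical point and $\mathfrak m_b$ its
maximal ideal. Write $f=f(b)+\sum_{|\alpha|\geq2}c_\alpha(x-b)^\alpha$. A
derivation $\partial$ of $k$ extends to $\bar k$, and
$$f^\partial\equiv\partial(f(b))-\sum_i\partial(b_i)
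\frac{\partial f}{\partial x_i}\pmod{\mathfrak m_b^2}.$$
So an element of $\bar k\otimes K_f$ is congruent modulo $J+\mathfrak m_b^2$ to
a constant, which depends on $b$ only through $f(b)$. If $K_f=A$, the critical
values are therefore distinct, and $J+\mathfrak m_b^2=\mathfrak m_b$. The last
equality means that $b$ is nondegenerate.
\end{proof}

Let now $\Crit$ be infinite. Then $A/J$ is infinite dimensional, so
$K_f\neq A$. As $A$ is not a finite union of proper subspaces, there is
$p\notin K_f$ which is nonconstant on all hypersurface components of $\Crit$.
By Krull's theorem, the ideals of finite codimension in $A/J$ have zero
intersection. Hence the finite dimensional space $(K_f+kp)/J$ embeds into $A/I$
for some ideal $I\supset J$ of finite codimension. Then $p\notin K_f+I$, and
Proposition~\ref{prp:main} gives a datum which does not extend to
$k[h]/(h^4)$. This proves Theorem~\ref{thm:main} for $n\geq4$.

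\subsection{At most three variables}

For $n\leq2$ the equation $[f,S]=0$ implies $S=0$. The datum $(p,0)$ is
quantized by $f_h=f-hp$, $S_h=0$.

Let $n=3$. Using the volume form, we identify $S_h$ with a $1$-form
$\omega_h=\omega+h\omega_1+\ldots$. The equations of~\ref{ss:MC} become
$df_h\wedge\omega_h=0$ and $\omega_h\wedge d\omega_h=0$. Over $k[[h]]$, as well
as for $h=0$, the first one says that $\omega_h$ is proportional to $df_h$ over
the field of fractions, so it implies the second. Thus a datum is a pair
$(p,\omega)$ such that for some $\omega_1$
\begin{equation}\label{eq:three}
df\wedge\omega=0,\qquad df\wedge\omega_1=dp\wedge\omega,
\end{equation}
and a quantization is a solution of $df_h\wedge\omega_h=0$.

If an irreducible $u\in A$ divides $df$, then $f$ is algebraic over $k$ modulo
$u$. Let $\mu$ be its minimal polynomial and write $\mu(f)=u^ev$ with
$u\nmid v$. Then
\begin{equation}\label{eq:df}
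\mu'(f)\,df=u^{e-1}(ev\,du+u\,dv).
\end{equation}
So $e\geq2$, and conversely $e\geq2$ implies $u\mid df$. Condition 2 of
Theorem~\ref{thm:main} says that $e=2$ and $(u,v)=A$ for all such $u$.

\begin{prp}
If this condition holds, any datum $(p,\omega)$ can be quantized.
\end{prp}
\begin{proof}
Write $\omega=b\,df/q$ with $b,q\in A$ coprime. Then $q$ divides $df$. By the
condition, $q$ is a product of pairwise comaximal irreducible polynomials. Let
$u$ be one of them. By (\ref{eq:three}) and (\ref{eq:df}),
$dp\wedge du\equiv0$ modulo $u$. So $f$ and $p$ generate in $A/(u)$ a finite
field extension $k_u$ of $k$. By Hensel's lemma $k_u$ lifts uniquely to
$A/(u^3)$. In this ring
$$f=c+u^2v',\qquad p=c'+up',\qquad c,c'\in k_u,$$
where $v'\equiv v/\mu'(c)$ is invertible modulo $u$. Choose $s\in A$ with
$2sv'\equiv p'$ modulo $u$, and put $u_h=u-hs$. The field $k_u$ lifts uniquely
to $A[[h]]/(u_h^2)$ as well. Modulo $(h^2,u_h^2)$ we have $u^2=2hsu$ and
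$u^3=hu^2=0$, whence $f-hp=c-hc'$.

By the Chinese remainder theorem there is $f_h\equiv f-hp$ modulo $h^2$ whose
image in $A[[h]]/(u_h^2)$ is $c-hc'$, for each factor $u$ of $q$. Derivations
kill $k_u$, so each $u_h$ divides $df_h$. Put $\omega_h=b\,df_h/\prod u_h$.
\end{proof}

\begin{prp}
If the condition fails, some datum cannot be quantized.
\end{prp}
\begin{proof}
Let $\mu(f)=u^ev$ violate the condition. For $b\in A$ put
$$p=ub,\qquad\omega=v\,df/u,\qquad\theta=v\,db-\tfrac1e\,b\,dv .$$
By (\ref{eq:df}), $dp\wedge\omega=\theta\wedge df$. So $(p,\omega)$ is a datum.
Suppose it has a quantization.

Let $e\geq3$. The form $\omega_1+\theta$ is proportional to $df$, so modulo $u$
it is proportional to $du$. In the equation
$$df\wedge\omega_2=dp\wedge\omega_1+dp_2\wedge\omega$$
both $df$ and $\omega$ are divisible by $u$. Hence $b\,du\wedge\theta\equiv0$
modulo $u$. This means that $b^e/v$ is algebraic over $k$ in the field of
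fractions of $A/(u)$. That fails for at least one of $b=1,x_1,x_2,x_3$.

Let now $e=2$ and $(u,v)\neq A$. Take $b=1$ and extend the scalars to $\bar k$.
Choose an irreducible factor $u'$ of $u$ having a common zero with $v$. The
ring $A[[h]]$ is factorial \cite[Theorem 20.8]{M}, so
$q_h\omega_h=b_h\,df_h$ with coprime $b_h,q_h$. Neither of them is divisible by
$h$, and $q_0v=b_0u$. Hence $q_h$ has a prime factor
$\pi=\pi_0+h\pi_1+\ldots$ with $u'\mid\pi_0$. It divides $df_h$, so $u'$
divides $\pi_0$ exactly once, by (\ref{eq:df}).

At a general point of $\{u'=h=0\}$ the series $\pi$ is thus one of three formal
coordinates over $\bar k[[h]]$. So the domain $A[[h]]/(\pi)$ embeds into a
completed local ring $\bar k[[t_1,t_2,h]]$, in which
$\partial f_h/\partial t_i=0$. Therefore $\pi$ divides $f_h-c$ for some
$c=c_0+hc_1+\ldots\in\bar k[[h]]$. Since $\pi\mid df_h$, we even have
$f_h=c+\pi^2\psi$. The first two coefficients of this equality are
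$$f-c_0=\pi_0^2\psi_0,\qquad -u=c_1+2\pi_0\pi_1\psi_0+\pi_0^2\psi_1 .$$
The second one shows that $c_1=0$ and that, in the domain $A/(u')$, the element
$u/u'$ is divisible by $\pi_0\psi_0/u'$. By the first one, $(u/u')^2$ is then
divisible by $(f-c_0)/u'^2$. The latter is a nonzero constant times
$(u/u')^2v$ in $A/(u')$. So $v$ is invertible modulo $u'$, contrary to the
choice of $u'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
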